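\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\title{Group field theory on quasi-Hopf algebras:\\ existence and obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

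\begin{document}
\maketitle

\begin{abstract}
We determine which Turaev--Viro invariants are Feynman amplitudes of a group field theory. For every semisimple quasi-Hopf algebra we construct a theory whose amplitudes are exactly the Turaev--Viro invariants, up to explicit constants per vertex and per tetrahedron. This extends the Hopf algebra field theory of Girelli and Laudonio. We then prove that no other spherical fusion category admits such a theory, even if one allows fermions, infinitely many components with Hilbert--Schmidt vertices, and arbitrary local normalizations. In particular there is none for $\SU(2)$ at level $k\ge2$. For the excluded categories, the number of components needed to reproduce the first $t$ orders of perturbation theory lies between two powers of $t$. For $\SU_q(2)$ with $q>0$, the amplitudes with boundary come from ordinary Wick contractions exactly when $q+q^{-1}$ is an integer.
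\end{abstract}

\tableofcontents

\section{Introduction}

A spherical fusion category $\cC$ determines an invariant of closed oriented 3-manifolds, through the state sum of Turaev, Viro, Barrett and Westbury (TV) \cite{TV,BW}. On a triangulation $\Gamma$ of $M$ with $v$ vertices it reads
\begin{equation}\label{TV}
Z_\cC(M)=D^{-v}\sum_{c}\ \prod_e d_{c(e)}\ |\Gamma,c| .
\end{equation}
The edges $e$ are labelled by simple objects, $d_i$ are the quantum dimensions, $D=\sum_i d_i^2$, and $|\Gamma,c|$ is a contraction of $6j$-symbols. For $\SU(2)$ at a root of unity, this is a model of Euclidean 3d gravity with a positive cosmological constant.

The factor $|\Gamma,c|$ already has the form of a Feynman amplitude, with one vertex per tetrahedron and one propagator per triangle. The edge weights do not, since an edge can be surrounded by any number of tetrahedra. In Boulatov's group field theory (GFT) \cite{Bou} they are produced by a closed loop of matrix indices around each edge. Boulatov also proposed a $q$-deformed version. Girelli and Laudonio \cite{GL} formulated the model on a general Hopf algebra, and argued with Pachner moves that its amplitudes are topological up to constants. Their main example is $\SU_q(2)$ with $q$ real. They left open the extension to quasi-Hopf algebras, which they motivated by the TV model at a root of unity.

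A loop of indices evaluates to an integer, which suggests that the $d_i$ must be integers. This is not a proof. A field theory with the right amplitudes need not contain the labels or the index loops at all. It may have fermions or infinitely many components, and one only asks for $Z_\cC$ up to a normalization that depends on the triangulation.

\medskip

We show that none of this freedom helps, and that the quasi-Hopf case is exactly as far as the construction extends. The terms in (c) are defined in Section \ref{sec:models}.

\begin{theorem}
For a spherical fusion category $\cC$ over $\bbC$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cC$ is integral, that is, it is the representation category of a finite-dimensional semisimple quasi-Hopf algebra.
\item[(b)] There is a theory of one bosonic field, with finitely many components and a tetrahedral interaction, whose amplitude is
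\[
\cA(\Gamma)=(2D)^{v}\,2^{t}\,Z_\cC(M)
\]
on every triangulation $\Gamma$, with $v$ vertices and $t$ tetrahedra, of every closed oriented 3-manifold $M$.
\item[(c)] There are two coloured models $\cA,\cB$, possibly infinite-dimensional and with fermions, and a local factor $L$, such that
\begin{equation}\label{hyp}
\cA(\Gamma)=L(\Gamma)\,\cB(\Gamma)\,Z_\cC(M),\qquad \cB(\Gamma)\neq0,
\end{equation}
on every coloured simplicial triangulation $\Gamma$ of every $M=\Sigma\times S^1$, with $\Sigma$ a closed connected oriented surface.
\end{enumerate}
\end{theorem}

The main part is (c)$\Rightarrow$(a). We add two complements. For non-integral $\cC$, the least number of components that gives exact amplitudes up to $t$ tetrahedra lies between constant multiples of $t^{1/32}$ and $t^3$ (Proposition \ref{prop:order}). For real $q$, ordinary Feynman rules restrict $q$ to a discrete set of values (Proposition \ref{prop:real}).

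\medskip

For semisimple Hopf algebras, lattice theories built from the structure constants go back to Kuperberg \cite{Kup} and to Chung, Fukuma and Shapere \cite{CFS}. The relation with \eqref{TV} is due to Barrett and Westbury \cite{BW2}. Our proof of (a)$\Rightarrow$(b) is an elementary extension of Boulatov's index-loop mechanism.

The closest recent work is that of Del Zotto, Gadde and Putrov \cite{DGP1,DGP2}. Their multi-invariants of a four-party state are the amplitudes of a coloured model. For Levin--Wen ground states they recover $Z_\cC$ up to local factors in the limit of large regions, with exponentially small corrections. Our theorem decides when such a relation can be exact. For a non-integral category, no normalizable state makes it exact.

Integrality also appears in a different problem. Evans and Jones \cite{EJ} proved that a unitary fusion category acts on a spin chain with a tensor product Hilbert space if and only if it is integral. There the restriction is weakened by cellular automata \cite{WIS} and removed by infinite-dimensional sites \cite{BJ}. Our hypothesis involves no action of $\cC$, only numbers attached to closed manifolds, and the obstruction persists in infinite dimension. Partition functions of vertex models were characterized in \cite{DGLRS} from their values on all graphs, whereas we know the amplitudes only on some manifolds and only up to unknown factors. The use of traces of powers to compute quantum invariants of cyclic covers is taken from Gilmer \cite{Gil}.

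Section \ref{sec:conv} fixes the conventions. In Section \ref{sec:theory} we construct the field theory and compute its amplitudes. In Section \ref{sec:nogo} we prove the converse and the bounds at finite order. Section \ref{sec:q} treats $\SU_q(2)$. Three auxiliary propositions are proved in the appendix.

\section{Conventions and notations}\label{sec:conv}

\subsection{Spherical categories and quasi-Hopf algebras}

Let $\{X_i\}_{i\in I}$ represent the simple objects of $\cC$. We write $\cZ(\cC)$ for the Drinfeld centre and index its simple objects by $a$. The category $\cC$ is \emph{integral} if all the Frobenius--Perron dimensions $\FP(X_i)$ are integers. We use the following results from \cite{ENO,EGNO,Mu}.
\begin{enumerate}
\item[F1.] The $d_i$ are non-zero real algebraic integers, and $d_i^2\le\FP(X_i)^2$. If $\cC$ is integral, then $D$ equals $\FP(\cC)=\sum_i\FP(X_i)^2$.
\item[F2.] $\cC$ is integral if and only if $\cC\simeq\Rep(A)$ for a finite-dimensional semisimple quasi-Hopf algebra $A$. Such a category has a spherical structure in which $d_i$ is the dimension of the vector space $X_i$.
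\item[F3.] $\cZ(\cC)$ is modular, with global dimension $D^2$ and Frobenius--Perron dimension $\FP(\cC)^2$. The forgetful functor preserves dimensions. For every $X\in\cC$, the object $\bigoplus_jX_j\ot X\ot X_j^*$ underlies an object of $\cZ(\cC)$.
\end{enumerate}

\begin{proposition}[Integrality criterion]\label{prop:int}
The following are equivalent: (i) $\cC$ is integral; (ii) every $d_i$ is an integer; (iii) every $d_a$ is rational. When they hold, $d_id_jd_k>0$ whenever $\Hom(1,X_i\ot X_j\ot X_k)\neq0$.
\end{proposition}

This is a consequence of F1--F3, and we prove it in Appendix \ref{app}.

\subsection{State sum}

A \emph{triangulation} is a finite set of oriented tetrahedra whose faces are glued in pairs by orientation-reversing simplicial maps. A \emph{wedge} is an edge of one of these tetrahedra. The wedges identified with an edge $e$ of $\Gamma$ form a cycle, whose length $n_e$ is the \emph{valence} of $e$.

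An arrow on a wedge selects a direction along this cycle: one leaves through the face whose boundary orientation agrees with the arrow. The gluings preserve this direction. Hence no edge is glued to its own reverse, and every edge admits exactly two arrows. If $\Gamma$ triangulates a closed manifold, then $\chi=0$ shows that it has $v+t$ edges.

A \emph{labelling} $c$ of a triangle, a tetrahedron or a triangulation gives each edge an arrow and an element of $I$. Let $f$ be an oriented triangle whose sides, in cyclic order, are labelled $i_1,i_2,i_3$. Put $\epsilon_k=+$ if the arrow of side $k$ agrees with the boundary orientation, and $\epsilon_k=-$ otherwise. With $X^+=X$ and $X^-=X^*$, the multiplicity space is
\[
H(f,c)=\Hom\big(1,X_{i_1}^{\epsilon_1}\ot X_{i_2}^{\epsilon_2}\ot X_{i_3}^{\epsilon_3}\big).
\]
The pivotal structure identifies the spaces obtained from the three choices of first side.

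Let $\bar f$ be $f$ with the opposite orientation. The theta graph gives a non-degenerate pairing $\theta:H(f,c)\ot H(\bar f,c)\to\bbC$, symmetric under the exchange of $f$ and $\bar f$. For a labelled oriented tetrahedron $\tau$, the tetrahedral graph gives a linear form $\mathrm{Tet}$ on $\bigotimes_{f\subset\partial\tau}H(f,c)$. Both are natural under orientation-preserving isomorphisms. The number $|\Gamma,c|$ is the contraction of the forms $\mathrm{Tet}$ with one $\theta^{-1}$ for each glued pair of faces.

For \emph{any} fixed choice of arrows, the sum \eqref{TV} over the labels is the invariant $Z_\cC(M)$ \cite{TVi}. Turaev and Virelizier also proved that $Z_\cC$ is the Reshetikhin--Turaev invariant of $\cZ(\cC)$. The Verlinde formula \cite{Tur} therefore gives, for a closed connected oriented surface,
\begin{equation}\label{verlinde}
Z_\cC(\Sigma\times S^1)=\sum_a\Big(\frac{d_a}{D}\Big)^{\chi(\Sigma)} .
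\end{equation}

\section{Quasi-Hopf algebra field theory}\label{sec:theory}

\subsection{Field and closure constraint}

We keep the space of indices that runs around an edge as a free parameter, since two different choices will be needed.

\begin{definition}[Strand data and field space]
Strand data consist of a finite-dimensional super vector space $K_i$ and an even operator $Q_i$ on it, for each $i\in I$. With $K^+=K$ and $K^-=K^*$, the field space of an oriented triangle is
\begin{equation}
V(f)=\bigoplus_c H(f,c)\ot K_{i_1}^{\epsilon_1}\ot K_{i_2}^{\epsilon_2}\ot K_{i_3}^{\epsilon_3}.
\end{equation}
If $\cC$ is integral, the \emph{canonical} data are $Q_i=\id$ and $\dim K_i=|d_i|$, with $K_i$ even for $d_i>0$ and odd for $d_i<0$.
\end{definition}

We only use data for which $V(f)$ is purely even, so the field is bosonic. For the canonical data this follows from the last statement of Proposition \ref{prop:int}, since an object and its dual have the same dimension.

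Let $\cC=\Rep(A)$ with the spherical structure of F2, and take for $K_i$ the dual vector space of $X_i$. Then $\bigoplus_iX_i\ot K_i\cong A$ and $\bigoplus_iX_i^*\ot K_i^*\cong A^*$ as modules. Let $\pi\in A$ be the central idempotent of the trivial representation, which is the normalized integral. We obtain
\begin{equation}
V(f)\cong\big\{\Phi\in(A\oplus A^*)^{\ot3}\ :\ \big((\Delta\ot\id)\Delta\pi\big)\cdot\Phi=\Phi\big\}.
\end{equation}
This is the closure constraint of \cite{GL}. The summand $A^*$ records the second arrow on each side. With it, we never need to identify a self-dual object with its dual, and no Frobenius--Schur signs arise. The associator enters through the rotation of a triangle and through the two graph evaluations.

\subsection{Action}

\begin{definition}[Kinetic and interaction kernels]
The pairing $V(f)\ot V(\bar f)\to\bbC$ is diagonal in the labelling. On each summand it is $\theta$ times the three evaluation maps between $K_i$ and $K_i^*$.

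The vertex is a linear form $\cV$ on $\bigotimes_{f\subset\partial\tau}V(f)$. It vanishes unless the labellings of the four faces come from a labelling of $\tau$. In that case it is $\mathrm{Tet}$ times one strand factor for each edge of $\tau$. The two faces that meet along an edge labelled $i$ supply $u\in K_i$ and $u^*\in K_i^*$, and the strand factor is $u^*(Q_iu)$.
\end{definition}

All reorderings follow the sign rule of super vector spaces. Both kernels are natural under orientation-preserving isomorphisms.

Fix a triangle $f_0$, a rotation $\rho$ and a reflection $r:f_0\to\bar f_0$. Put $V=V(f_0)$, and let $\cK(x,y)$ be the pairing of $x$ with $ry$. This form is non-degenerate and symmetric. Since $\rho^{-1}r=r\rho$, it satisfies $\cK(\rho x,y)=\cK(x,\rho y)$. So $P=\frac13(1+\rho+\rho^2)$ is a self-adjoint projector, and $\cK$ is non-degenerate on $PV$.

\begin{definition}[Action]
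The field is $\Phi\in PV$, with action
\begin{equation}\label{action}
\cS=\frac12\,\cK(\Phi,\Phi)-\frac{g}{12}\,\cV(\Phi,\Phi,\Phi,\Phi).
\end{equation}
\end{definition}

Since $\Phi$ is rotation invariant, it does not matter which orientation-preserving maps identify the faces of $\tau$ with $f_0$. We integrate $e^{-\cS}$ over a real form of $PV$ on which $\cK$ is positive definite, and expand formally in $g$.

\subsection{Feynman diagram amplitude}

The covariance is $(P\ot\id)\cK^{-1}$. It is the average of the inverse pairings attached to the three orientation-reversing gluings of two triangles. Wick's theorem thus gives a sum over all gluings of $t$ numbered tetrahedra, with weight $g^t/(12^t\,t!\,3^{2t})$. Collecting isomorphic gluings, we get the normalized partition function
\[
\sum_\Gamma\frac{(g/9)^{t}}{|\mathrm{Aut}\,\Gamma|}\,\cA(\Gamma).
\]
The \emph{amplitude} $\cA(\Gamma)$ is the contraction of one $\cV$ per tetrahedron with one inverse pairing per glued pair of faces.

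\begin{proposition}[Amplitude]\label{prop:amp}
For every triangulation $\Gamma$,
\begin{equation}\label{amp}
\cA(\Gamma)=\sum_c\ \prod_e\str\big(Q_{c(e)}^{\,n_e}\big)\ |\Gamma,c| ,
\end{equation}
where the sum runs over both labels and arrows, and $\str$ is the supertrace.
\end{proposition}

\begin{proof}
The inverse pairings force the labellings of the tetrahedra to agree on glued faces. The non-zero terms are therefore indexed by labellings $c$ of $\Gamma$. For fixed $c$, each kernel is the product of a part on the multiplicity spaces and a part on the strand spaces. The first parts contract to $|\Gamma,c|$.

The second parts form one closed loop for each edge $e$, running through its cycle of wedges. Each wedge has one slot $K_{c(e)}$ and one slot $K_{c(e)}^*$, joined by $Q_{c(e)}$. Each gluing joins a slot $K_{c(e)}$ to a slot $K_{c(e)}^*$ by the identity. The loop is thus the categorical trace of $Q_{c(e)}^{n_e}$ in super vector spaces, which is the supertrace.
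\end{proof}

\subsection{Topological invariance}

\begin{proposition}[Implication (a)$\Rightarrow$(b)]\label{prop:top}
Let $\cC$ be integral and take the canonical data. If $\Gamma$ triangulates a closed oriented manifold $M$, then $\cA(\Gamma)=(2D)^v2^tZ_\cC(M)$.
\end{proposition}

\begin{proof}
We have $\str Q_i^n=d_i$ for every $n$. By \eqref{TV}, each choice of arrows contributes $D^vZ_\cC(M)$ to \eqref{amp}. There are $2^{v+t}$ choices.
\end{proof}

This produces invariants that no semisimple Hopf algebra produces. The functions on $\bbZ_2$ with the non-trivial associator give a Dijkgraaf--Witten invariant \cite{DW} with $Z(S^3)=\frac12$ and $Z(\mathbb{RP}^3)=0$. A Hopf algebra with $Z(S^3)=1/D=\frac12$ must be $\bbC[\bbZ_2]$, for which $Z(\mathbb{RP}^3)=1$.

\section{Obstruction beyond the quasi-Hopf case}\label{sec:nogo}

\subsection{Coloured models and local factors}\label{sec:models}

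For the converse we assume nothing about the algebraic structure of the field. We also restrict the diagrams to coloured ones \cite{Gur}, which weakens the hypothesis further.

A triangulation is \emph{coloured} if its vertices carry colours $0,1,2,3$ and every tetrahedron has all four. A tetrahedron is positive or negative according to whether the order $0123$ agrees with its orientation. Adjacent tetrahedra have opposite signs. A triangle is given the colour that it misses.

\begin{definition}[Coloured model]
A coloured model consists of separable $\bbZ_2$-graded Hilbert spaces $V_0,\dots,V_3$ and two even vectors
\[
T^+\in V_0\ot V_1\ot V_2\ot V_3,\qquad T^-\in V_0^*\ot V_1^*\ot V_2^*\ot V_3^*
\]
in the Hilbert tensor products. Its amplitude on a coloured triangulation is obtained by placing $T^\pm$ on the tetrahedra of sign $\pm$ and contracting across the triangles, with the sign rule for odd components. Its \emph{size} is $\max_k\dim V_k$.
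\end{definition}

No symmetry or reality condition is imposed. Any theory with finitely many bosonic or fermionic components and tetrahedral vertices gives a coloured model. One takes for $T^+$ the vertex of a positive tetrahedron, and for $T^-$ the vertex of a negative one with its four propagators attached. In infinite dimension, the definition asks that the vertices, with propagators absorbed, be Hilbert--Schmidt.

\begin{definition}[Local factor]
Let $u$ be a vertex of a coloured simplicial triangulation, and fix $R\ge1$. Let $N_R(u)$ be the subcomplex spanned by the vertices within $R$ edges of $u$, with its colours, its signs and the marked vertex $u$. A local factor of range $R$ is
\[
L(\Gamma)=\kappa\prod_u w\big(N_R(u)\big),
\]
where $\kappa\neq0$ and $w$ is any nowhere vanishing complex function of the isomorphism class.
\end{definition}

Range one already includes constants per simplex, edge weights depending on the valence, and weights of bubbles \cite{BFG}. In particular (b)$\Rightarrow$(c), with the trivial model $\cB=1$ given by $V_k=\bbC$ and $T^\pm=1$.

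\subsection{Transfer operators}

We will use one property of Feynman rules: the amplitude of a necklace of identical pieces is a sum of powers with integer multiplicities.

\begin{definition}[Power sum]
A power sum is a sequence $a_n=\sum_{\lambda\in\bbC^\times}\nu(\lambda)\lambda^n$, $n\ge2$, where the support of $\nu$ is bounded and can accumulate only at $0$, and $\sum_\lambda|\nu(\lambda)||\lambda|^2<\infty$. It is \emph{integral} if $\nu$ takes values in $\bbZ$.
\end{definition}

\begin{proposition}[Transfer operator]\label{prop:transfer}
In a coloured model, the contraction of any finite network of tensors $T^\pm$ converges absolutely, and is Hilbert--Schmidt in its open legs. If $W$ is an even Hilbert--Schmidt operator, then $\str W^n$ is an integral power sum, supported on the non-zero eigenvalues of $W$.
\end{proposition}

\begin{proposition}[Uniqueness]\label{prop:unique}
If a power sum vanishes for all $n\ge2$, then $\nu=0$. If $\nu$ is supported on at most $k$ points, vanishing for $2\le n\le k+1$ is enough.
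\end{proposition}

Both are standard, and proofs are in Appendix \ref{app}. The next statement uses the integrality of the multiplicities.

\begin{proposition}[Change of coefficients]\label{prop:phi}
Let $a_n,a'_n$ be integral power sums. Let $m_s,m'_s\in\bbC$ and $y_s,y'_s\in\bbC^\times$ for $s=1,\dots,l$. Suppose that
\begin{equation}\label{rel}
a_n\sum_sm_sy_s^n=a'_n\sum_sm'_s(y'_s)^n
\end{equation}
for all $n\ge2$. Then, for every $\bbQ$-linear map $\varphi:\bbC\to\bbC$, the same identity holds for all $n\ge2$ with $m_s,m'_s$ replaced by $\varphi(m_s),\varphi(m'_s)$. If $a$ and $a'$ are each supported on at most $k$ points, it is enough to assume \eqref{rel} for $2\le n\le2kl+1$.
\end{proposition}

\begin{proof}
Both sides of \eqref{rel} are power sums. In the finite case their difference is supported on at most $2kl$ points. Proposition \ref{prop:unique} gives
\[
\sum_sm_s\,\nu(\lambda/y_s)=\sum_sm'_s\,\nu'(\lambda/y'_s)\qquad\text{for all }\lambda\in\bbC^\times .
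\]
Apply $\varphi$. It acts only on $m_s$ and $m'_s$, because $\nu$ and $\nu'$ are integer valued. Then multiply by $\lambda^n$ and sum over $\lambda$.
\end{proof}

\subsection{A family of branched covers}

Fix the range $R$. Take an oriented triangulated disc $\mathsf D$ containing two edges $\alpha_1=p_1p_3$ and $\alpha_2=p_2p_3$. Call it a \emph{step} to pass from a simplex to a face or a coface. We choose $\mathsf D$ so large that no simplex within $2R$ steps of $\alpha_1\cup\alpha_2$ lies in $\partial\mathsf D$. For each $h\ge0$, extend $\mathsf D$ to a simplicial triangulation of a closed oriented surface $S_h$ of genus $h$.

Cut $n$ copies of $S_h$, indexed by $\bbZ_n$, along $\alpha_1\cup\alpha_2$. Reglue them so that crossing $\alpha_i$ anticlockwise around $p_i$ leads from sheet $k$ to sheet $k+1$, for $i=1,2$. The result is a connected cyclic cover $\Sigma_{h,n}\to S_h$, with monodromies $1,1,-2$ around $p_1,p_2,p_3$. The points $p_1$ and $p_2$ have one preimage each, and $p_3$ has $\gamma_n=\gcd(n,2)$. Therefore
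\begin{equation}\label{chi}
\chi(\Sigma_{h,n})=n(2-2h-3)+2+\gamma_n=2+\gamma_n-n(2h+1).
\end{equation}

Give $S^1$ a cell structure with two vertices and two edges. Let $\Gamma_{h,n}$ be the barycentric subdivision of the product cell complex $\Sigma_{h,n}\times S^1$. It is a simplicial triangulation, and we colour each vertex by the dimension of its cell. It has $n$ times as many tetrahedra as $\Gamma_{h,1}$. The cut $Y=(\alpha_1\cup\alpha_2)\times S^1$ consists of four squares, hence of $32$ triangles of $\Gamma_{h,1}$.

Let $\cX$ be the set of values of $|d_a|/D$, and let $m_x\ge1$ count the simple objects $a$ with $|d_a|/D=x$.

\begin{proposition}[Dependence on the number of sheets]\label{prop:cover}
Let $\cA$ be a coloured model and $L$ a local factor of range $R$. For all $h\ge0$ and $n\ge2$,
\begin{align}
\cA(\Gamma_{h,n})&=\str W_h^n,\label{cov1}\\
L(\Gamma_{h,n})&=F_n\,\beta_h^n,\label{cov2}\\
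Z_{h,n}:=Z_\cC(\Sigma_{h,n}\times S^1)&=\sum_{x\in\cX}m_x\,x^{2+\gamma_n}\,x^{-n(2h+1)}.\label{cov3}
\end{align}
Here $W_h$ is an even Hilbert--Schmidt operator, which acts on a space of dimension at most $N^{32}$ if the model has size $N$. The numbers $F_n$ and $\beta_h$ are non-zero, $F_n$ does not depend on $h$, and $\beta_h$ does not depend on $n$.
\end{proposition}

\begin{proof}
In the network of $\Gamma_{h,1}$, open the $32$ lines that cross $Y$ and contract the others. The open legs on the two sides of $Y$ lie in dual spaces, so the result is an operator $W_h$. It is even, and it is Hilbert--Schmidt by Proposition \ref{prop:transfer}. The network of $\Gamma_{h,n}$ consists of $n$ copies of this one, joined cyclically. This gives \eqref{cov1}.

For \eqref{cov2}, split the vertices $u$ of $\Gamma_{h,1}$ by their distance from $Y$. If the distance exceeds $R$, then $N_R(u)$ is disjoint from $Y$. The cover is trivial away from $Y$, so $u$ has $n$ lifts, each with a neighbourhood isomorphic to $N_R(u)$. These vertices contribute $\beta_h^n$, where $\beta_h$ is the product of their weights.

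Suppose that the distance is at most $R$. An edge of the triangulation joins two incident cells, so it projects to at most one step in $S_h$. The neighbourhood of every lift of $u$ therefore lies over the interior of $\mathsf D\times S^1$, where $\Gamma_{h,n}$ does not depend on $h$. Together with $\kappa$, these lifts contribute a factor $F_n$ that does not depend on $h$.

Equation \eqref{cov3} follows from \eqref{verlinde} and \eqref{chi}, since the $d_a$ are real and $\chi$ is even.
\end{proof}

\subsection{Integrality}

\begin{proposition}[Implication (c)$\Rightarrow$(a)]\label{prop:nogo}
If \eqref{hyp} holds on $\Gamma_{h,n}$ for $0\le h<|\cX|$ and all $n\ge2$, then $\cC$ is integral.
\end{proposition}

\begin{proof}
Write $\cA_{h,n}$ and $\cB_{h,n}$ for the two amplitudes on $\Gamma_{h,n}$. By \eqref{cov2},
\[
\cA_{h,n}=F_n\,\beta_h^n\,\cB_{h,n}\,Z_{h,n}.
\]
We eliminate the unknown sequence $F_n$ by comparing genus $h$ with genus $0$:
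\begin{equation}\label{cross}
\big(\cA_{0,n}\cB_{h,n}\big)\,\beta_h^nZ_{h,n}=\big(\cA_{h,n}\cB_{0,n}\big)\,\beta_0^nZ_{0,n}.
\end{equation}
Both sides are non-zero, since $Z_{h,n}>0$. Each bracket is the supertrace of the $n$th power of a tensor product of two transfer operators. It is therefore an integral power sum. Separating even and odd $n$ in \eqref{cov3}, we also have
\[
\beta_h^nZ_{h,n}=\sum_{x\in\cX}\sum_\pm m_x\,\frac{x^4\pm x^3}{2}\,\big(\pm\beta_h\,x^{-2h-1}\big)^n .
\]
So \eqref{cross} has the form \eqref{rel}, with $l=2|\cX|$.

Let $\varphi:\bbC\to\bbC$ be $\bbQ$-linear. By Proposition \ref{prop:phi}, equation \eqref{cross} remains true when $Z_{h,n}$ and $Z_{0,n}$ are replaced by $Z^\varphi_{h,n}$ and $Z^\varphi_{0,n}$, where
\[
Z^\varphi_{h,n}=\sum_{x\in\cX}m_x\,\varphi\big(x^{2+\gamma_n}\big)\,x^{-n(2h+1)} .
\]
Divide the new identity by \eqref{cross}. The amplitudes cancel, and we find that $\omega_n=Z^\varphi_{h,n}/Z_{h,n}$ does not depend on $h$. Equivalently,
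\[
\sum_{x\in\cX}m_x\Big(\varphi\big(x^{2+\gamma_n}\big)-\omega_n\,x^{2+\gamma_n}\Big)x^{-n}\,\big(x^{-2n}\big)^h=0,\qquad 0\le h<|\cX| .
\]
The positive numbers $x^{-2n}$ are distinct. This Vandermonde system forces
\begin{equation}\label{eigen}
\varphi\big(x^{2+\gamma_n}\big)=\omega_n\,x^{2+\gamma_n}\qquad\text{for all }x\in\cX .
\end{equation}

The unit object gives $1/D\in\cX$. Fix $n$, and choose $\varphi$ with kernel exactly $\bbQ\cdot D^{-2-\gamma_n}$. Then \eqref{eigen} at $x=1/D$ gives $\omega_n=0$. So every $x^{2+\gamma_n}$ lies in the kernel, which means that $|d_a|^{2+\gamma_n}\in\bbQ$ for all $a$. Taking $n=2$ gives $|d_a|^4\in\bbQ$, and taking $n=3$ gives $|d_a|^3\in\bbQ$. Hence every $d_a$ is rational, and $\cC$ is integral by Proposition \ref{prop:int}.
\end{proof}

This completes the proof of the Theorem.

The odd exponent comes from having three branch points. Two points with monodromies $\pm1$ would only give $d_a^2\in\bbQ$, which does not exclude the Ising category. Note also that, up to the last step, the proof uses $Z_\cC$ only through \eqref{verlinde}. It therefore shows as well that a modular category has integer dimensions if its Reshetikhin--Turaev invariant satisfies (c).

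\subsection{Finite order in perturbation theory}

Fix $R$. Let $N(t)$ be the least size of a coloured model for which $\cA=L\,Z_\cC$, with some local factor $L$ of range $R$, on all coloured simplicial triangulations of closed oriented manifolds with at most $t$ tetrahedra. By Proposition \ref{prop:top}, $N(t)$ is bounded if $\cC$ is integral.

\begin{proposition}[Size of a truncated theory]\label{prop:order}
If $\cC$ is not integral, there are constants $c_1,c_2>0$, depending only on $\cC$ and $R$, such that for all $t\ge1$
\[
c_1\,t^{1/32}\le N(t)\le c_2\,t^3 .
\]
\end{proposition}

\begin{proof}
For the upper bound, let $n=6t$ and let $K_i=\bbC^n$ be even. Choose a companion matrix $Q_i$ with
\[
\det(1-zQ_i)=\sum_{k=0}^n\binom{d_i}{k}(-z)^k=(1-z)^{d_i}+O(z^{n+1}).
\]
Taking logarithms and comparing coefficients gives $\tr Q_i^k=d_i$ for $1\le k\le n$. In a triangulation with at most $t$ tetrahedra, every valence is at most $n$. So the proof of Proposition \ref{prop:top} applies to it unchanged. The field space has dimension $n^3\sum_c\dim H(f_0,c)$.

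For the lower bound, let $t_*$ be the largest number of tetrahedra in $\Gamma_{h,1}$ for $h<|\cX|$. Suppose that a model of size $N$ is exact up to $t$ tetrahedra, and that $t\ge t_*\big(4|\cX|N^{32}+1\big)$. Then \eqref{cross} holds with $\cB=1$ for $2\le n\le4|\cX|N^{32}+1$. This range suffices in Proposition \ref{prop:phi}, with $k=N^{32}$ and $l=2|\cX|$. It also contains $n=2$ and $n=3$, the only values used in the rest of the proof of Proposition \ref{prop:nogo}. That proof would show that $\cC$ is integral. Hence $t<5\,|\cX|\,t_*N^{32}$.
\end{proof}

\section{Example: $q$-deformed group field theory}\label{sec:q}

\subsection{Roots of unity}

For $\SU(2)$ at level $k$, the spin $\frac12$ object has Frobenius--Perron dimension $2\cos\frac{\pi}{k+2}$. For $k=1$ this equals $1$, and \eqref{action} generates the TV invariant. For every $k\ge2$ it lies strictly between $1$ and $2$. The original TV model at these levels is therefore not the amplitude of any coloured model, with any local normalization. It can still be reproduced to each finite order, by Proposition \ref{prop:order}.

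This separates the two parts of the question raised in \cite{GL}. The field theory does extend to semisimple quasi-Hopf algebras. The truncated algebras at roots of unity are, however, \emph{weak} quasi-Hopf algebras \cite{MS}, with $\Delta(1)\neq1\ot1$, and for $k\ge2$ it does not extend to them.

\subsection{Real $q$}

Let $q>0$ and $\delta=q+q^{-1}$. The category $\Rep\SU_q(2)$ has a simple object for each $j\in\{0,\frac12,1,\dots\}$, with dimension
\[
d_j=U_{2j}(\delta),\qquad U_0=1,\quad U_1=\delta,\quad U_{k+1}=\delta U_k-U_{k-1}.
\]
On closed manifolds the state sum has infinitely many terms, so we test it on a ball. For a triangulation with boundary, we fix the labelling of the boundary edges and a multiplicity vector on each boundary triangle. We then sum $\prod d_{c(e)}|\Gamma,c|$ over the labels of the interior edges, with the product taken over those edges.

Let the \emph{wheel} $\Omega_n$ consist of $2n$ tetrahedra around one interior edge, the axis. The ends of the axis have colours $0$ and $1$, and the other vertices are coloured $2$ and $3$ alternately. Label by $j$ the boundary edges at the vertex of colour $1$, with arrows pointing away from it. Label all other boundary edges by spin $0$.

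Each interior triangle then has boundary sides labelled $j$ and $0$, so the axis must be labelled $j$. Use the duality morphisms as multiplicity vectors. Every theta graph on an interior triangle and every tetrahedral graph reduces to one loop, of value $d_j$. There are $2n$ of each, and they cancel. The state sum of $\Omega_n$ is thus $d_j$.

In a field theory, this boundary is represented by inserting states on the boundary triangles. They depend on $j$ and on the colour and sign of the triangle, but not on its position around the axis. Two consecutive tetrahedra then define an operator $W_j$, and ordinary Feynman rules give the amplitude $\str W_j^n$.

\begin{definition}[Wheel condition]
A theory \emph{reproduces the wheels} if the $W_j$ are even Hilbert--Schmidt operators, and there are non-zero numbers $F_n$ and $y_j$ such that
\begin{equation}\label{wheel}
\str W_j^n=F_n\,y_j^n\,d_j\qquad\text{for all $j$ and all $n\ge2$}.
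\end{equation}
\end{definition}

The factor $F_n$ allows any normalization that does not depend on the labels. The factor $y_j$ allows any rescaling of the boundary states and any weights on the boundary edges. The vertex itself need not be Hilbert--Schmidt.

\begin{proposition}[Real deformation parameter]\label{prop:real}
A theory that reproduces the wheels of $\SU_q(2)$ exists if and only if $q+q^{-1}\in\bbZ$. In that case the theory of Section \ref{sec:theory} reproduces the state sum on every triangulation, with or without boundary, term by term and up to a factor $2$ per interior edge.
\end{proposition}

\begin{proof}
Assume \eqref{wheel}, and let $\nu_j$ be the integer multiplicities in $\str W_j^n$. Eliminating $F_n$ gives $y_0^n\str W_j^n=d_j\,y_j^n\str W_0^n$. By Proposition \ref{prop:unique},
\[
\nu_j(\lambda/y_0)=d_j\,\nu_0(\lambda/y_j)\qquad\text{for all }\lambda\in\bbC^\times.
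\]
Since $\str W_0^2\neq0$, some $\lambda_0$ has $m=\nu_0(\lambda_0)\neq0$. Taking $\lambda=\lambda_0y_j$ shows that $m\,d_j\in\bbZ$ for every $j$. In particular $\delta=d_{1/2}$ is rational. Let $b$ be its denominator. Since $U_k$ is a monic integer polynomial of degree $k$, the number $U_k(\delta)$ has denominator exactly $b^k$. So $b^k$ divides $m$ for all $k$, and $b=1$.

Conversely, if $\delta\in\bbZ$, all the $d_j$ are positive integers. Take $K_j=\bbC^{d_j}$ and $Q_j=\id$. The field space is a direct sum of finite-dimensional blocks, and the computation of Proposition \ref{prop:amp} applies to each labelling. For the boundary, choose $u_j\in K_j$ and $u_j^*\in K_j^*$ with $u_j^*(u_j)=1$, and insert them in the strand slots of the boundary triangles. Each open strand gives $1$, each closed strand gives $d_j$, and each interior edge has two arrows. On the wheel, $W_j$ has finite rank and $\str W_j^n=2d_j$.
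\end{proof}

For $\delta=N$, the integers $U_k(N)$ are the dimensions of the irreducible representations of the free orthogonal quantum group $O_N^+$ \cite{Ban}. In the notation of \cite{GL}, $q=e^{\ell\sqrt{-\Lambda}}$, with $\ell$ the Planck length and $\Lambda$ the cosmological constant. The condition becomes
\[
2\cosh\big(\ell\sqrt{-\Lambda}\big)\in\bbZ .
\]
For other values, the real-$q$ TV amplitudes cannot come from commuting or anticommuting fields in which a closed loop is an operator trace. This does not affect amplitudes that are defined by a prescribed ordering of kernels, or by braided Feynman rules \cite{Oe}.

\section{Conclusion}

The TV invariant of a spherical fusion category is a Feynman amplitude exactly when the category comes from a semisimple quasi-Hopf algebra. In that case one bosonic field with finitely many components is enough. Otherwise the invariant cannot be obtained with fermions, Hilbert--Schmidt vertices, local normalizations or a ratio of two models. The statements concern individual diagrams. We have not addressed the summation of the perturbative series, or the relation between the plane wave of \cite{GL} and the continuum action.

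Three questions remain open.

\paragraph{Optimal truncation.} The exponents $1/32$ and $3$ in Proposition \ref{prop:order} do not match. The first comes from our choice of cut, and we do not know the true growth of $N(t)$.

\paragraph{Non-semisimple algebras.} Our obstruction relies on the Verlinde formula for $\Sigma\times S^1$. Non-semisimple invariants would require a different family of covers.

\paragraph{Four dimensions.} Propositions \ref{prop:transfer}--\ref{prop:phi} do not depend on the dimension. It would be useful to know which 4d state sums pass the corresponding test.

\appendix

\section{Further mathematical details}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:int}]
(i)$\Rightarrow$(ii). By F1, $\sum_id_i^2=\sum_i\FP(X_i)^2$, and each term on the left is at most the corresponding term on the right. So $|d_i|=\FP(X_i)\in\bbZ$.

(ii)$\Rightarrow$(iii). The forgetful functor preserves dimensions, so the $d_a$ are in fact integers.

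(iii)$\Rightarrow$(ii). By F3, $Dd_i$ is the dimension of an object of $\cZ(\cC)$, so it is rational. Taking the unit object shows that $D$ is rational. Each $d_i$ is thus a rational algebraic integer.

(ii)$\Rightarrow$(i). Let $s$ be the unnormalized modular matrix of $\cZ(\cC)$. Every character of its fusion ring has the form $a\mapsto s_{ao}/d_o$ for some simple object $o$, and $\sum_as_{ao}s_{a^*o}=D^2$ \cite{EGNO}. Apply this to the character $\FP$. Since $d_o$ is a non-zero integer,
\[
\FP(\cC)^2=\sum_a\FP(a)\FP(a^*)=D^2/d_o^2\le D^2 .
\]
So $\sum_i\FP(X_i)^2\le\sum_id_i^2$, and F1 gives $\FP(X_i)=|d_i|\in\bbZ$.

Finally, let $N_{ij}^k$ be the fusion coefficients. Since $|d_i|=\FP(X_i)$, we have both $d_id_j=\sum_kN_{ij}^kd_k$ and $|d_id_j|=\sum_kN_{ij}^k|d_k|$. Every $d_k$ with $N_{ij}^k\neq0$ must then have the sign of $d_id_j$. The last claim follows because dual objects have equal dimensions.
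\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Choose homogeneous orthonormal bases, and replace all components by their absolute values. For non-negative arrays, the Cauchy--Schwarz inequality gives
\[
\sum_{x,z}\Big(\sum_ya_{xy}b_{yz}\Big)^2\le\sum_{x,y}a_{xy}^2\ \sum_{y,z}b_{yz}^2 .
\]
No line joins a tensor to itself, because lines join $T^+$ to $T^-$. We can therefore add the tensors one at a time, contracting at each stage all lines between the new tensor and the previous ones. The inequality bounds the Hilbert--Schmidt norm of the result by the product of the norms. This proves absolute convergence, and it allows the contractions to be done in any order.

An even Hilbert--Schmidt operator $W$ preserves the even and odd subspaces. Its non-zero eigenvalues have finite algebraic multiplicities and are square summable, by Weyl's inequality. For $n\ge2$ the operator $W^n$ is trace class. By Lidskii's theorem \cite{Sim}, $\str W^n=\sum_\lambda\nu(\lambda)\lambda^n$, where $\nu(\lambda)$ is the multiplicity of $\lambda$ on the even subspace minus its multiplicity on the odd subspace.
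\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
For small $z$,
\[
\sum_{n\ge2}a_nz^{n-2}=\sum_\lambda\frac{\nu(\lambda)\lambda^2}{1-\lambda z}.
\]
The right side is meromorphic on $\bbC$, with residue $-\lambda\nu(\lambda)$ at $z=1/\lambda$. If all $a_n$ vanish, it is identically zero, so $\nu=0$. The finite statement is the invertibility of the Vandermonde matrix of distinct non-zero numbers.
\end{proof}

\begin{thebibliography}{99}
\bibitem{TV} V. G. Turaev and O. Y. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992) 865.
\bibitem{BW} J. W. Barrett and B. W. Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. 348 (1996) 3997.
\bibitem{Bou} D. V. Boulatov, \emph{A model of three-dimensional lattice gravity}, Mod. Phys. Lett. A7 (1992) 1629.
\bibitem{GL} F. Girelli and M. Laudonio, \emph{Group field theory on quantum groups}, arXiv:2205.13312.
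\bibitem{Kup} G. Kuperberg, \emph{Involutory Hopf algebras and 3-manifold invariants}, Int. J. Math. 2 (1991) 41.
\bibitem{CFS} S. Chung, M. Fukuma and A. Shapere, \emph{Structure of topological lattice field theories in three dimensions}, Int. J. Mod. Phys. A9 (1994) 1305.
\bibitem{BW2} J. W. Barrett and B. W. Westbury, \emph{The equality of 3-manifold invariants}, Math. Proc. Camb. Phil. Soc. 118 (1995) 503.
\bibitem{DGP1} M. Del Zotto, A. Gadde and P. Putrov, \emph{From multipartite entanglement to TQFT}, arXiv:2602.16770.
\bibitem{DGP2} M. Del Zotto, A. Gadde and P. Putrov, \emph{Multipartite entanglement, TQFT partition functions and PL bordism}, arXiv:2611.07000.
\bibitem{EJ} D. E. Evans and C. Jones, \emph{An operator algebraic approach to fusion category symmetry on the lattice}, arXiv:2507.05185.
\bibitem{WIS} R. Wen, K. Inamura and S. Sch\"afer-Nameki, \emph{Non-invertible symmetries on tensor-product Hilbert spaces and quantum cellular automata}, arXiv:2605.15194.
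\bibitem{BJ} I. Bunner and C. Jones, \emph{Universal fusion category symmetries on tensor products of infinite-dimensional Hilbert spaces}, arXiv:2605.21327.
\bibitem{DGLRS} J. Draisma, D. Gijswijt, L. Lov\'asz, G. Regts and A. Schrijver, \emph{Characterizing partition functions of the vertex model}, J. Algebra 350 (2012) 197.
\bibitem{Gil} P. M. Gilmer, \emph{Invariants for 1-dimensional cohomology classes arising from TQFT}, arXiv:q-alg/9501004; \emph{Quantum invariants of periodic three-manifolds}, arXiv:math/9902122.
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005) 581.
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, AMS (2015), Chapters 8 and 9.
\bibitem{Mu} M. M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra 180 (2003) 159.
\bibitem{TVi} V. Turaev and A. Virelizier, \emph{On two approaches to 3-dimensional TQFTs}, arXiv:1006.3501; \emph{Monoidal Categories and Topological Field Theory}, Birkh\"auser (2017).
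\bibitem{Tur} V. G. Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter (1994), Chapter IV.
\bibitem{DW} R. Dijkgraaf and E. Witten, \emph{Topological gauge theories and group cohomology}, Commun. Math. Phys. 129 (1990) 393.
\bibitem{Gur} R. Gurau, \emph{Colored group field theory}, Commun. Math. Phys. 304 (2011) 69.
\bibitem{BFG} A. Baratin, L. Freidel and R. Gurau, \emph{Weighting bubbles in group field theory}, arXiv:1405.2808.
\bibitem{MS} G. Mack and V. Schomerus, \emph{Quasi Hopf quantum symmetry in quantum theory}, Nucl. Phys. B370 (1992) 185.
\bibitem{Ban} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris 322 (1996) 241.
\bibitem{Oe} R. Oeckl, \emph{Braided quantum field theory}, Commun. Math. Phys. 217 (2001) 451.
\bibitem{Sim} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS (2005).
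\end{thebibliography}

\end{document}
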